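\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\be}{\boldsymbol{e}}

\begin{document}

\title[Lyapunov irregular rectangles by folding]{Lyapunov irregular rectangles for planar piecewise expanding maps by folding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakano, Soma and Yamamoto proved that, for every finite $r$, there is a family of planar piecewise $\mathcal C^r$ expanding maps with a wandering rectangle on which Lyapunov exponents almost nowhere exist. We give a short self-contained proof. Our maps have eight rectangular pieces and are built from one explicit sequence of numbers. Neither the pieces nor the wandering rectangle depend on the parameter. We also derive their complementary theorem on real analytic maps from the Lasota--Yorke inequality of Buzzi and Tsujii, without spectral theory.
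\end{abstract}

\maketitle

\section{Introduction}

A Lyapunov exponent records the average rate at which a tangent vector grows along an orbit. For a map $F$, a point $\bx$ along whose orbit $F$ is differentiable, and a tangent vector $\bv\ne\mathbf 0$ at $\bx$, it is the limit of the sequence
\[
\mathcal A_F(\bx,\bv)=\Bigl\{\frac1n\log\|DF^n(\bx)\bv\|\Bigr\}_{n\ge1},
\]
provided that the limit exists. We write $\omega(A)$ for the set of subsequential limits of a sequence $A$. The point $\bx$ is \emph{Lyapunov irregular} if $\omega(\mathcal A_F(\bx,\bv))$ is not a single point for some $\bv\neq\mathbf 0$. By Oseledets' theorem \cite{os}, such points are negligible for every invariant probability measure. They can nevertheless form an \emph{observable} set, that is, a set of positive Lebesgue measure.

Ott and Yorke \cite{oy} found this phenomenon in surface flows. Kiriki, Li, Nakano and Soma established it for diffeomorphisms of Colli--Vargas type \cite{klns}, and recently for a dense subset of the Newhouse domain \cite{klns2}. Nakano, Soma and Yamamoto \cite{nsy} showed that it is compatible with uniform expansion once discontinuities are allowed. The purpose of this paper is to give a simpler proof of their main theorem. The terminology is recalled in Subsection \ref{ss_def}.

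\begin{mtheorem}[{\cite[Theorem A]{nsy}}]\label{thm_A}
Let $1\le r<\infty$ be an integer. There are an open rectangle $D$, piecewise $\mathcal C^r$ expanding maps $F_\sigma:D\longrightarrow D$ $(0\le\sigma<1)$ with $F_\sigma\to F_0$ in $\mathcal C^r$ as $\sigma\to0$, and a constant $\rho>0$ with the following property. For $0<\sigma<1$, the map $F_\sigma$ has a wandering rectangle $R$ such that, for Lebesgue-almost every $\bx\in R$ and every $\bv\ne\mathbf 0$,
\begin{enumerate}[$\bullet$]
\item $\omega(\mathcal A_{F_\sigma}(\bx,\bv))$ is a closed interval of positive length, which converges to a one-point set as $\sigma\to0$;
\item $\inf\omega(\mathcal A_{F_\sigma}(\bx,\bv))\ge\rho$.
\end{enumerate}
\end{mtheorem}

In our examples, moreover, both $R$ and the partition of $D$ are independent of $\sigma$. The intervals are computed in Theorem \ref{thm_exact}, and they have the same form as in \cite[Theorem 3.1]{nsy}.

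The underlying mechanism is due to Tsujii \cite{tj}; our description of it follows \cite{nsy}. A small rectangle drifts away from a repelling fixed point while its height is repeatedly halved. It is then sent back, much closer to the fixed point, with its sides interchanged. The lengths of these excursions grow geometrically. Buzzi \cite{bu2} developed further examples from this one, and Thomine \cite{th} describes the common phenomenon as ``cut-and-fold''. The idea of making the exponents oscillate by giving the two axes different expansion rates comes from \cite{nsy}. We keep all of these ideas.

The maps of \cite{nsy} cut the rectangle along a curve and stack the two halves. Its successive positions are followed exactly by four double-indexed sequences, two of which are infinite series, and the wandering property is referred to an argument in \cite{tj}. Our proof differs in three respects.
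\begin{enumerate}[(1)]
\item We fold along a straight line. In suitable coordinates each step before the return is $w\mapsto c_k-|w-c_k|$, for a single explicit sequence $(c_k)$.
\item We only require each rectangle to be mapped \emph{into} the next. This removes the series for the positions, and the complete verification becomes one induction (Lemma \ref{l_stage}).
\item We read off all the limit sets at once from the proportion of time spent in odd-numbered excursions.
\end{enumerate}
The proof of Theorem \ref{thm_A}, in Sections \ref{S_family} and \ref{S_with}, uses only calculus.

The second theorem of \cite{nsy} says that there is no real analytic example.

\begin{mtheorem}[{\cite[Theorem B]{nsy}}]\label{thm_B}
The Lyapunov irregular points of a piecewise $\mathcal C^\omega$ expanding map on an open rectangle form a Lebesgue null set.
\end{mtheorem}

We include a short proof in Section \ref{S_without}. Like the original one, it rests on Oseledets' theorem and on the Lasota--Yorke inequality of Buzzi \cite{bu} and Tsujii \cite{tjC}, which we do not reprove. The spectral analysis of \cite{nsy} is replaced by an average.

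\section{A one-parameter family of folding maps}\label{S_family}

\subsection{Piecewise expanding maps}\label{ss_def}

We use the definition of \cite{nsy}. Cut an open rectangle $D$ along finitely many simple regular $\mathcal C^r$ curves which have disjoint interiors and form a graph with no free end inside $D$. Let $D'$ be the complement of the curves in $D$, and call its components the \emph{pieces}. A map $F:D'\longrightarrow D$ is \emph{piecewise $\mathcal C^r$ expanding} if its restriction to each piece extends to a $\mathcal C^r$ diffeomorphism from a neighborhood of the closure of that piece onto its image, and these extensions stretch all tangent vectors by at least a fixed factor greater than $1$. As usual we write $F:D\longrightarrow D$.

Let $D_\infty$ be the set of points all of whose iterates are defined and lie in $D'$. It has full Lebesgue measure, because the curves are null sets and the branches are diffeomorphisms. Lyapunov irregular points are understood to belong to $D_\infty$. For $U\subset D$, we write $F^n(U)$ for the image of the part of $U$ on which $F^n$ is defined. A connected open set $U$ is \emph{wandering} if the sets $F^n(U)$, $n\ge0$, are pairwise disjoint.

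\subsection{The sequence of folding levels}

Fix $r\geq 1$ and put
\[
\gamma=r+2,\qquad \lambda=2^{1/\gamma^4},\qquad \mu=\lambda^{1-\sigma/2}\quad(0\le\sigma<1).
\]
Thus $1<\sqrt\lambda<\mu\le\lambda<4/3$, and only $\mu$ depends on $\sigma$. For an integer $N\ge2$ to be chosen shortly, set $n_0=1$ and
\[
n_m=N\gamma^m,\qquad \delta_m=\lambda^{-n_m},\qquad h_m=\frac{\delta_{m+1}}{\delta_m}=\delta_m^{\,r+1}\qquad(m\ge1).
\]
The \emph{folding levels} are $c_1=0$ and
\begin{equation}\label{e_c}
c_k=\delta_{m+1}+2^{k-n_m}h_m\qquad\text{for } n_{m-1}<k\le n_m,\ m\ge1.
\end{equation}
For such $k$ we have $\delta_{m+1}<c_k<2h_m$.

The rate $\lambda$ is so close to $1$ that
\begin{equation}\label{e_key}
2^{n_{m-1}+1-n_m}h_m\le\delta_{m+1}\delta_{m+3}\qquad(m\ge1).
\end{equation}
Indeed, $n_{m-1}\le n_m/3$ and $n_m\ge6$, while $(1+\gamma^3)/\gamma^4<1/2$. Hence
\[
2^{n_{m-1}+1-n_m}\le2^{-n_m/2}\le\lambda^{-(1+\gamma^3)n_m}=\delta_m\delta_{m+3}.
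\]

Choose a $\mathcal C^\infty$ function $\chi$ on $\mathbb R$ which equals $1$ on $[1,\sqrt\lambda]$ and vanishes outside $(1/\sqrt\lambda,\lambda)$, and define
\[
g_\sigma(x)=\sum_{k\ge2}\mu^{-k}(c_k-c_{k-1})\,\chi(\lambda^kx).
\]
On each of the disjoint intervals $J_k=(\lambda^{-k},\lambda^{-k+1/2})$ this function is constant:
\begin{equation}\label{e_g}
g_\sigma=\mu^{-k}(c_k-c_{k-1})\quad\text{on }J_k\qquad(k\ge2).
\end{equation}
Let $\|\cdot\|_r$ be the largest supremum norm of the derivatives of order $0,\dots,r$. The $k$-th term of $g_\sigma$ has norm at most $\|\chi\|_r(c_k+c_{k-1})\lambda^{rk}$, a bound independent of $\sigma$, and
\[
\sum_{k\ge2}c_k\lambda^{rk}\le\sum_{m\ge1}2n_mh_m\delta_m^{-r}
=2\sum_{m\ge1}n_m\lambda^{-n_m}\le2\sum_{n\ge N}n\lambda^{-n}.
\]
So the series converges in $\mathcal C^r$, uniformly in $\sigma$. Therefore $g_\sigma$ is of class $\mathcal C^r$ and depends continuously on $\sigma\in[0,1)$ in the norm $\|\cdot\|_r$. Also $\sup_\sigma\|g_\sigma\|_r\to0$ as $N\to\infty$. We now fix $N$ so large that
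\begin{equation}\label{e_N}
\delta_1\le\kappa\quad\text{and}\quad\sup_\sigma\|g_\sigma\|_r\le\kappa,
\qquad\text{where }\kappa=1-\lambda^{-1/4}<\sqrt\lambda-1<\tfrac16 .
\end{equation}

\subsection{Definition of the maps}

The lines $x=1/\lambda$, $y=0$ and $y=\pm1/2$ cut $D=(0,1)\times(-1,1)$ into eight open rectangles. On three of them we define $F=F_\sigma$ by
\begin{equation}\label{e_F}
F(x,y)=
\begin{cases}
\bigl(\lambda x,\ \mu(g_\sigma(x)-|y|)\bigr)&\text{if }x<1/\lambda,\ 0<|y|<1/2,\\[2pt]
(\mu y,\ \lambda x-1)&\text{if }x>1/\lambda,\ 0<y<1/2.
\end{cases}
\end{equation}
We call these formulas the \emph{fold} and the \emph{return}. The other five rectangles play no role. On each of them we set $F(\bx)=\lambda(\bx-\boldsymbol a)$, where $\boldsymbol a$ is its lower left corner.

Since $\lambda,\mu<4/3$ and $|g_\sigma|<1/6$, all the images lie in $D$. Each branch extends by its formula, with $|y|$ replaced by $y$ or $-y$, to a $\mathcal C^r$ diffeomorphism of $\mathbb R^2$. By \eqref{e_N}, the extensions stretch every vector by at least $\mu(1-\kappa)\ge\lambda^{1/4}$. Hence $F_\sigma$ is piecewise $\mathcal C^r$ expanding for $0\le\sigma<1$. The pieces do not depend on $\sigma$, and on the closure of each piece the branch of $F_\sigma$ converges in $\mathcal C^r$ to that of $F_0$ as $\sigma\to0$.

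On the strip over $J_k$ we use the vertical coordinate
\[
w=\mu^ky+c_k .
\]
For $k\ge2$, the fold sends a point $(x,y)$ over $J_k$ to a point over $J_{k-1}$. By \eqref{e_g}, the new vertical coordinate is
\begin{equation}\label{e_fold}
w'=\mu^k(g_\sigma(x)-|y|)+c_{k-1}=c_k-|w-c_k| .
\end{equation}
Thus a value of $w$ below $c_k$ is unchanged, and a value above $c_k$ is reflected in $c_k$.

\section{Maps with Lyapunov irregular rectangles}\label{S_with}

\subsection{The wandering rectangle}

Consider the rectangles
\[
R_m=\bigl(\delta_m,\ \delta_m(1+\delta_{m+2})\bigr)\times(0,\delta_{m+1})\qquad(m\ge1),
\]
and put $R=R_1$. The next lemma says that $R_m$ is folded at the levels $c_k$ with $n_{m-1}<k\le n_m$, passes below all the remaining levels, and returns inside $R_{m+1}$.

\begin{lemma}\label{l_stage}
Let $(x,y)\in R_m$. For those $k\in\{1,\dots,n_m\}$ for which $(x_k,y_k)=F^{n_m-k}(x,y)$ is defined, put $w_k=\mu^ky_k+c_k$. Then $x_k\in J_k$, $|y_k|<1/2$, and
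\begin{align}
\delta_{m+1}&<w_k<\delta_{m+1}+2^{k+1-n_m}h_m&&\text{if }k\ge n_{m-1},\label{e_w1}\\
\delta_{m+1}&<w_k<\delta_{m+1}(1+\delta_{m+3})&&\text{if }k\le n_{m-1}.\label{e_w2}
\end{align}
If $(x_1,y_1)$ is defined, then the return applies to it, and $F^{n_m}(x,y)\in R_{m+1}$.
\end{lemma}

\begin{proof}
Put $s=\lambda^{n_m}x$, so that $1<s<1+\delta_{m+2}<\sqrt\lambda$. We prove $x_k=\lambda^{-k}s$ and the bounds on $w_k$ by downward induction on $k$. By \eqref{e_N}, either bound gives $0<w_k<3h_m<1/2$. Since also $0\le c_k<2h_1<1/2$, it follows that $|y_k|\le|w_k-c_k|<1/2$. So whenever $k\ge2$ and the next iterate is defined, we have $y_k\ne0$, the fold applies, $x_{k-1}=\lambda x_k$, and $w_{k-1}$ is given by \eqref{e_fold}.

For $k=n_m$ we have $w_k=\delta_{m+1}+h_m+\mu^{n_m}y$ and $0<\mu^{n_m}y<\lambda^{n_m}\delta_{m+1}=h_m$. This gives \eqref{e_w1}.

For $k>n_{m-1}$, the midpoint of the interval in \eqref{e_w1} is $c_k$, by \eqref{e_c}. Folding there gives $\delta_{m+1}<w_{k-1}<c_k$, which is \eqref{e_w1} for $k-1$.

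For $k=n_{m-1}$, the bounds \eqref{e_w1} and \eqref{e_key} give \eqref{e_w2}.

For $2\le k\le n_{m-1}$, the bound \eqref{e_w2} gives $w_k<2\delta_{m+1}<\delta_m<c_k$. Hence $w_{k-1}=w_k$, and \eqref{e_w2} persists.

Finally, $x_1=s/\lambda>1/\lambda$ and $y_1=w_1/\mu\in(0,1/2)$. So the return applies, and $F(x_1,y_1)=(w_1,s-1)$. This point lies in $R_{m+1}$ by \eqref{e_w2} and $0<s-1<\delta_{m+2}$.
\end{proof}

Put $T_0=0$ and $T_m=n_1+\dots+n_m$. We call the set of times $n$ with $T_{m-1}\le n<T_m$ the \emph{$m$-th stage}. Each $n\geq0$ can be written uniquely as $n=T_m-k$ with $1\le k\le n_m$. By Lemma \ref{l_stage}, the set $F^n(R)$ then lies over $J_k$ and satisfies \eqref{e_w1} or \eqref{e_w2}.

It follows that \emph{$R$ is wandering}. Indeed, images with different values of $k$ lie over disjoint intervals. If two images have the same $k$ and belong to stages $m<m'$, then $k\le n_m\le n_{m'-1}$. So $w>\delta_{m+1}$ on the first, whereas $w<2\delta_{m'+1}<\delta_{m+1}$ on the second.

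\subsection{Proof of Theorem \ref{thm_A}}

Let $\be_1,\be_2$ be the standard basis of $\mathbb R^2$, and put
\[
\ell(\theta)=\theta\log\lambda+(1-\theta)\log\mu,\qquad
\xi_0=\ell\Bigl(\frac{\gamma}{\gamma+1}\Bigr),\qquad
\xi_1=\ell\Bigl(\frac1{\gamma+1}\Bigr).
\]
For $\sigma>0$ the function $\ell$ is strictly increasing, so
\begin{equation}\label{e_order}
\log\mu<\xi_1<\ell(1/2)=\log\sqrt{\lambda\mu}<\xi_0<\log\lambda .
\end{equation}

\begin{theorem}\label{thm_exact}
Let $0<\sigma<1$, $\bx\in R\cap D_\infty$ and $\bv=\alpha\be_1+\beta\be_2\ne\mathbf 0$. Then
\[
\omega(\mathcal A_F(\bx,\bv))=
\begin{cases}
[\log\sqrt{\lambda\mu},\,\xi_0]&\text{if }\alpha\beta\ne0,\\
[\xi_1,\xi_0]&\text{if }\alpha\beta=0.
\end{cases}
\]
\end{theorem}

\begin{proof}
Let $\theta_n$ be the proportion of the times $0,\dots,n-1$ that belong to odd-numbered stages. This sequence is monotone on each range $T_{m-1}\le n\le T_m$ $(m\ge2)$, and $|\theta_{n+1}-\theta_n|\le1/n$. Since $n_{m+1}=\gamma n_m$ for $m\ge1$,
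\[
\theta_{T_m}=\frac1{\gamma+1}\quad(m\text{ even}),\qquad
\theta_{T_m}=\frac{\gamma+n_1/T_m}{\gamma+1}\quad(m\text{ odd}).
\]
A bounded sequence whose increments tend to zero accumulates at every point between its lower and upper limits. So the limit set of $(\theta_n)$ is $I=[\frac1{\gamma+1},\frac\gamma{\gamma+1}]$.

By Lemma \ref{l_stage} and \eqref{e_g}, the derivative of $F$ along the orbit of $\bx$ is
\[
\begin{pmatrix}0&\mu\\ \lambda&0\end{pmatrix}\ \text{at the last time of each stage},\qquad
\begin{pmatrix}\lambda&0\\0&\pm\mu\end{pmatrix}\ \text{at all other times}.
\]
Thus the image of $\be_1$ is stretched by $\lambda$ at each time of an odd stage and by $\mu$ at each time of an even stage. For $\be_2$ the roles are reversed, and the two images stay orthogonal. Hence
\[
\|DF^n(\bx)\bv\|^2=\alpha^2e^{2n\ell(\theta_n)}+\beta^2e^{2n\ell(1-\theta_n)} .
\]
It follows that $\frac1n\log\|DF^n(\bx)\bv\|=\Phi(\theta_n)+O(1/n)$, where
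\[
\Phi(\theta)=
\begin{cases}
\ell(\theta)&\text{if }\beta=0,\\
\ell(1-\theta)&\text{if }\alpha=0,\\
\max\{\ell(\theta),\ell(1-\theta)\}&\text{if }\alpha\beta\ne0.
\end{cases}
\]
As $\Phi$ is continuous, $\omega(\mathcal A_F(\bx,\bv))=\Phi(I)$. Since $I$ is symmetric about $1/2$, this is the stated interval.
\end{proof}

The set $R\cap D_\infty$ has full measure in the wandering rectangle $R$. By \eqref{e_order}, both intervals in Theorem \ref{thm_exact} have positive length and lie in $[(1-\sigma/2)\log\lambda,\ \log\lambda]$. They therefore converge to $\{\log\lambda\}$ as $\sigma\to0$ and are bounded below by $\rho=\frac12\log\lambda$. The convergence $F_\sigma\to F_0$ was shown in Section \ref{S_family}. This proves Theorem \ref{thm_A}.\qed

\begin{remark}[Birkhoff regularity]
As in \cite{nsy}, time averages do converge on $R\cap D_\infty$. In Lemma \ref{l_stage} we have $x_k<\lambda^{1-k}$ and $|y_k|<\mu^{-k}$. So an orbit spends a bounded number of steps per stage outside any given neighborhood of the origin. Only $O(\log n)$ stages begin before time $n$, so the empirical measures converge to the Dirac measure at the origin.
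\end{remark}

\section{Maps without observable irregularity}\label{S_without}

Let $F:D\longrightarrow D$ be a piecewise $\mathcal C^\omega$ expanding map on an open rectangle. Its Perron--Frobenius operator $\mathcal L$ on $L^1=L^1(D,\Leb)$ is defined by
\[
\int_A\mathcal L\varphi\,d\Leb=\int_{F^{-1}(A)}\varphi\,d\Leb\qquad\text{for Borel sets }A\subset D .
\]
It is positive and has norm $1$. We use the following Lasota--Yorke inequality, in the form recalled in \cite[Section 4]{nsy}.

\begin{theorem}[Buzzi {\cite[Proposition 1.4]{bu}}, Tsujii {\cite[Proposition 10]{tjC}}]\label{thm_LY}
There is a Banach space $(E,\|\cdot\|)$, containing $1_D$ and compactly embedded in $L^1$, on which $\mathcal L$ is bounded and satisfies
\[
\|\mathcal L^q\varphi\|\le\tau\|\varphi\|+K\|\varphi\|_{L^1}\qquad(\varphi\in E)
\]
for some integer $q\ge1$ and constants $0<\tau<1$, $K>0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm_B}]
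We start with the classical averaging argument of \cite{ly}. Iterating Theorem \ref{thm_LY} gives $\sup_j\|\mathcal L^j1_D\|<\infty$. Hence the averages $\varphi_n=\frac1n\sum_{j=0}^{n-1}\mathcal L^j1_D$ converge in $L^1$ along a subsequence to some $\varphi\ge0$. Since $\|\mathcal L\varphi_n-\varphi_n\|_{L^1}\le2\Leb(D)/n$, the measure $\nu=\varphi\,\Leb$ is $F$-invariant. Its total mass is $\Leb(D)$, and it is carried by $D_\infty$.

Both $DF$ and its inverse are bounded. By Oseledets' theorem \cite{os}, which does not require ergodicity, there is a Borel set $X\subset D_\infty$ with $\nu(X)=\nu(D)$ such that $\mathcal A_F(\bx,\bv)$ converges for all $\bx\in X$ and $\bv\ne\mathbf 0$. By the chain rule, the same holds at every point of $Y=\bigcup_{j\ge0}F^{-j}(X)$. Along our subsequence,
\[
\Leb(Y)\ge\frac1n\sum_{j=0}^{n-1}\Leb(F^{-j}(X))=\int_X\varphi_n\,d\Leb\longrightarrow\nu(X)=\Leb(D).
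\]
So $Y$ has full measure, and it contains no Lyapunov irregular point.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bu} J. Buzzi, \emph{Absolutely continuous invariant probability measures for arbitrary expanding piecewise $\mathbb R$-analytic mappings of the plane}, Ergodic Theory Dynam. Systems \textbf{20} (2000), 697--708.

\bibitem{bu2} J. Buzzi, \emph{No or infinitely many a.c.i.p.\ for piecewise expanding $C^r$ maps in higher dimensions}, Comm. Math. Phys. \textbf{222} (2001), 495--501.

\bibitem{klns} S. Kiriki, X. Li, Y. Nakano and T. Soma, \emph{Abundance of observable Lyapunov irregular sets}, Comm. Math. Phys. \textbf{391} (2022), 1241--1269.

\bibitem{klns2} S. Kiriki, X. Li, Y. Nakano and T. Soma, \emph{Non-existence of Lyapunov exponents in the Newhouse domain}, arXiv:2604.10913.

\bibitem{ly} A. Lasota and J. A. Yorke, \emph{On the existence of invariant measures for piecewise monotonic transformations}, Trans. Amer. Math. Soc. \textbf{186} (1973), 481--488.

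\bibitem{nsy} Y. Nakano, T. Soma and K. Yamamoto, \emph{Observable Lyapunov irregular sets for planar piecewise expanding maps}, arXiv:2206.09508.

\bibitem{os} V. I. Oseledets, \emph{A multiplicative ergodic theorem. Lyapunov characteristic numbers for dynamical systems}, Trans. Moscow Math. Soc. \textbf{19} (1968), 197--231.

\bibitem{oy} W. Ott and J. A. Yorke, \emph{When Lyapunov exponents fail to exist}, Phys. Rev. E \textbf{78} (2008), 056203.

\bibitem{th} D. Thomine, \emph{A spectral gap for transfer operators of piecewise expanding maps}, arXiv:1006.2608.

\bibitem{tj} M. Tsujii, \emph{Piecewise expanding maps on the plane with singular ergodic properties}, Ergodic Theory Dynam. Systems \textbf{20} (2000), 1851--1857.

\bibitem{tjC} M. Tsujii, \emph{Absolutely continuous invariant measures for piecewise real-analytic expanding maps on the plane}, Comm. Math. Phys. \textbf{208} (2000), 605--622.

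\end{thebibliography}

\end{document}
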